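\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}

\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\renewcommand{\L}{\mathcal L}
\renewcommand{\O}{\mathcal O}
\newcommand{\J}{\overline{\mathcal J}}
\newcommand{\ze}{\mathbb Z}
\newcommand{\re}{\mathbb R}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Abel maps and products of subcurves]{Abel maps for nodal curves and blowups along products of subcurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pacini resolved the degree-2 Abel--Jacobi map of a regular smoothing of a nodal curve by blowing up the diagonal and products of tails. We extend his theorem to every degree and polarization under a numerical condition, which is automatic in his case, and we prove that the bound in this condition is optimal in every degree. Without the condition, no sequence of blowups along diagonals and products of subcurves need resolve the map. This happens in degree 2 for suitable polarizations, contrary to an expectation of Coelho, Esteves and Pacini. It happens for the Abel--Jacobi map itself in every degree $d\ge32$.
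\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $\C\to B$ be a regular smoothing of a nodal curve $C$, with a section $\sigma$ through its smooth locus. Fix $d\ge2$, an invertible sheaf $\L$ on $\C$ and a polarization $\mu$ of degree $\deg\L-d$. Let $\J$ be Esteves' compactified Jacobian of $(\sigma,\mu)$-quasistable sheaves \cite{E}, and let $\C^d$ be the $d$-fold product of $\C$ over $B$. The \emph{degree-$d$ Abel map} is the rational map
\[
\alpha^d\colon\C^d\dra\J,\qquad (Q_1,\dots,Q_d)\mapsto\L(-Q_1-\dots-Q_d).
\]
For $\L=\O_\C(d\sigma)$ and $\mu=0$ it is the \emph{Abel--Jacobi map}.

In degree 1 the analogous map is always a morphism \cite[Theorem B]{AAP1}. In higher degree one has to blow up, and the natural centers are the diagonals and the products of subcurves of $C$. Pacini \cite{P2} proved that the degree-2 Abel--Jacobi map is resolved by blowing up the diagonal and then the divisors $W\times W$, where $W$ runs over the 2-tails and the 3-tails. Abreu, Andria and Pacini \cite{AAP2} gave a tropical proof, which uses only the tails not containing $\sigma(0)$. In arbitrary degree there are constructions for special curves, such as curves of compact type \cite{CP} and curves with two components \cite{ACP}. There is also a local criterion in terms of triangulations of cubes \cite[Theorem A]{AAP1}. For $d=2$ and arbitrary $\L$ and $\mu$, computer experiments led Coelho, Esteves and Pacini to suggest that some sequence of blowups along the diagonal and products of subcurves always resolves $\alpha^2$, and can even be chosen minimal and symmetric \cite[Introduction]{CEP}.

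The question is thus how far Pacini's theorem extends to other degrees and polarizations.

\subsection{The results}
For a subcurve $W$ meeting its complement in $k_W$ nodes, set
\[
\beta(W):=\deg_W\L-\mu(W)+k_W/2 .
\]
Let $\Delta\subset\C^d$ be the big diagonal, that is, the reduced locus where two coordinates agree. In Section \ref{sec:sat} we define the \emph{saturated} subcurves of $C$ by a minimization problem on the dual graph.

\begin{Thm}\label{A}
Assume that every proper subcurve $W$ such that $W\cap W^c$ contains no separating node satisfies
\begin{equation}\label{hyp}
\beta(W)\ge d-1,\quad\text{with strict inequality if }\sigma(0)\in W.
\end{equation}
Let $\phi\colon\widehat\C^d\to\C^d$ be obtained by blowing up $\Delta$ and then, successively, the strict transforms of the divisors $W\times\dots\times W$, for $W$ saturated. Then $\alpha^d\circ\phi$ is a morphism. Moreover, $\widehat\C^d$ is normal and independent of the order of the subcurves, $\phi$ contracts no divisor, and the action of the symmetric group lifts to $\widehat\C^d$.
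\end{Thm}

\begin{Cor}\label{AJ}
Assume that $C$ has no $k$-tail with $1<k<2d-2$. Then Theorem \ref{A} applies to the degree-$d$ Abel--Jacobi map. Every saturated subcurve is then a $(2d-2)$-tail or a $(2d-1)$-tail not containing $\sigma(0)$.
\end{Cor}

For $d=2$ the assumption of the corollary is empty, and our centers are among those of \cite{P2} and \cite{AAP2}.

The second theorem allows much more general centers. A \emph{product chain} is a finite sequence of blowups of $\C^d$ in which each center is one of the following:
\begin{itemize}
\item an arbitrary closed subscheme lying over $\Delta$;
\item the strict transform of a product $Z_1\times\dots\times Z_d$ of arbitrary subcurves of $C$, where $Z_i=C$ is allowed.
\end{itemize}

\begin{Thm}\label{B}
There are stable curves $C$ with smooth rational components, as described below, such that for every regular smoothing of $C$ no product chain resolves $\alpha^d$.
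\begin{itemize}
\item[(i)] For every $d\ge2$ and every $\eta>0$, there is an example with $\L=\O_\C(d\sigma)$ and a polarization such that $\beta(W)>d-1-\eta$ for all proper subcurves $W$.
\item[(ii)] For every $d\ge32$, there is an example with twelve components in which $\alpha^d$ is the Abel--Jacobi map, with $\sigma(0)$ on a specified component. If $d\ge53$, then $C$ has no $k$-tail with $k<2d-11$.
\item[(iii)] There is a single curve which is an example for every $d\ge652$ and every choice of $\sigma$, $\L$ and $\mu$.
\end{itemize}
\end{Thm}

By (i), the bound $d-1$ in Theorem \ref{A} cannot be lowered in any degree, and the suggestion of \cite{CEP} fails even without minimality or symmetry. By (ii), the unrestricted extension of Pacini's theorem to higher degree is false, and the bound $2d-2$ in Corollary \ref{AJ} is optimal up to an additive constant. We do not determine the least degree in which the Abel--Jacobi map gives a counterexample. For $3\le d\le31$, the question remains open for general curves not covered by Corollary \ref{AJ}.

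Both proofs use a convex function on a cube whose domains of linearity govern the extension of $\alpha^d$ (Section \ref{sec:jac}). Under \eqref{hyp} this function comes from a submodular function, and we can compute it (Sections \ref{sec:sat}--\ref{sec:res}). In the examples, it prescribes a local choice of blowup at each of finitely many points, and no product of subcurves is consistent with all these choices (Section \ref{sec:ex}).

\subsection{Notation and terminology}
The ground field $K$ is algebraically closed and $B=\Spec K[[t]]$. Curves are connected, projective and nodal. A \emph{regular smoothing} of $C$ is a flat projective family over $B$ with special fiber $C$, smooth generic fiber and regular total space. A \emph{polarization} assigns rational numbers to the components of $C$; its degree is their sum.

Let $V$ be the set of vertices of the dual graph of $C$. We identify nodes with edges and subcurves with nonempty subsets of $V$. We write $\delta W$ for the set of edges joining $W$ to $W^c$, so that $k_W=\#\delta W$. A \emph{$k$-tail} is a proper subcurve $W$ with $k_W=k$ such that $W$ and $W^c$ are connected.

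Orient each edge $e$ from $e^-$ to $e^+$. For $F,\lambda\in\re^V$ put
\[
\partial_eF:=F(e^+)-F(e^-),\qquad \lambda(F):=\sum_v\lambda(v)F(v),\qquad \lambda(W):=\lambda(1_W).
\]
We write $\wedge$ and $\vee$ for pointwise minimum and maximum, and $r^+:=\max(r,0)$.

All our blowups are isomorphisms over the open set of tuples of distinct smooth points. The \emph{strict transform} of a product of subcurves is the reduced closure of its intersection with this open set.

\section{Compactified Jacobians and Abel maps}\label{sec:jac}

\subsection{Quasistability and twisters}
Let $I$ be a torsion-free rank-1 sheaf on $C$ of degree $\mu(V)$, and let $I_W$ be its restriction to $W$ modulo torsion. The sheaf $I$ is \emph{quasistable} if $\deg I_W-\mu(W)+k_W/2\ge0$ for every proper subcurve $W$, with strict inequality if $\sigma(0)\in W$. This is an open condition in families, and quasistable sheaves have a fine moduli scheme $\J$, proper over $B$ \cite[Theorems A and B, Proposition 34]{E}.

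Let $v_\sigma$ be the component containing $\sigma(0)$. For $v\ne v_\sigma$, fix sufficiently small numbers $\varepsilon_v>0$ which, together with $1$, are linearly independent over $\mathbb Q$. Let $\varepsilon_{v_\sigma}$ be minus their sum. Then $I$ is quasistable if and only if
\begin{equation}\label{qs}
\deg I_W-\mu(W)+k_W/2+\varepsilon(W)>0\quad\text{for every proper subcurve }W.
\end{equation}
Put
\[
\lambda(v):=\deg_v\L-\mu(v)+\varepsilon_v,\qquad b(W):=\lambda(W)+k_W/2 .
\]
We have $\lambda(V)=d$, and $\lambda(F)$ is irrational for every nonconstant $F\in\ze^V$. Condition \eqref{hyp} becomes $b(W)>d-1$.

We think of $F\in\ze^V$ as the twister $\O_\C(-\sum F(v)C_v)$, and define
\[
E(F):=\frac12\sum_e(\partial_eF)^2+\lambda(F),\qquad
h(v_1,\dots,v_d):=\min_{F\in\ze^V}\Big(E(F)-\sum_iF(v_i)\Big).
\]
The quantity being minimized is unchanged by adding a constant to $F$. The description of stability by quadratic minimization goes back to Oda and Seshadri \cite{OS}.

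\subsection{The $d$-fold product}
Fix a closed point $P=(P_1,\dots,P_d)$ of the special fiber of $\C^d$. Let $S$ be the set of indices $i$ such that $P_i$ is a node $e_i$, and put $\square:=[0,1]^S$. A vertex $x$ of $\square$ determines a tuple $v(x)\in V^d$ as follows. For $i\in S$, let $v_i(x)$ be $e_i^-$ if $x_i=0$ and $e_i^+$ if $x_i=1$. For $i\notin S$, let $v_i(x)$ be the component containing $P_i$. Set
\[
n_e:=\#\{i\in S:e_i=e\},\qquad X_e(x):=\sum_{e_i=e}x_i .
\]

At each node $e$ choose \'etale coordinates $z,z'$ on $\C$ with $zz'=t$, such that $z$ vanishes on the branch $e^+$. Let $a_i,a_i'$ be their pullbacks from the $i$-th factor. To an affine function $\ell=\ell_0+\sum\ell_ix_i$ with integer coefficients we attach the monomial $\chi^\ell:=t^{\ell_0}\prod a_i^{\ell_i}$. For a rational polytope $Q\subseteq\square$, let $R_Q$ be the $K[[t]]$-algebra spanned by the $\chi^\ell$ with $\ell\ge0$ on $Q$. In particular
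\[
R_\square=K[[t]][a_i,a_i':i\in S]/(a_ia_i'-t).
\]
A small \'etale neighborhood $U$ of $P$ is smooth over $R_\square$. Put $U_Q:=U\otimes_{R_\square}R_Q$. By toric geometry $U_Q$ is normal. If the vertices of $Q$ are vertices of $\square$, the special fiber of $U_Q$ is a union of divisors indexed by these vertices. The divisor indexed by $x$ lies over the product of the components $v_i(x)$, and $\chi^\ell$ has order $\ell(x)$ along it.

We use two standard consequences of linear programming duality \cite[Chapter 19]{S}. Suppose that a nonempty polyhedron is defined by integral affine inequalities $\ell_j\ge0$ whose matrix is totally unimodular. Then:
\begin{itemize}
\item[(U1)] its vertices are integral;
\item[(U2)] every integral affine function that is nonnegative on it is a combination of $1$ and the $\ell_j$ with nonnegative integer coefficients.
\end{itemize}
Incidence matrices of directed graphs are totally unimodular. This property is preserved by adjoining unit rows or columns, repeating columns and changing the signs of rows or columns. All the matrices below are obtained in this way.

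The blowup of a fractional ideal $(\chi^{\ell_1},\dots,\chi^{\ell_r})$ of $R_Q$ has charts $R_Q[\chi^{\ell_l-\ell_j}:1\le l\le r]$. Let $Q_j\subseteq Q$ be the locus where $\ell_j=\min_l\ell_l$. By (U2), the $j$-th chart is $R_{Q_j}$ as soon as $Q_j$ is defined by a totally unimodular system consisting of inequalities valid on $Q$ and inequalities $\ell_l\ge\ell_j$.

A \emph{basic cell} is a subset of $\square$ defined by inequalities $r_e\le X_e\le r_e+1$, one for each node with $n_e\ge1$, where $r_e\in\{0,\dots,n_e-1\}$.

\subsection{Extending the Abel map}
Let $q\colon\re\to\re$ be the convex function that equals $y^2/2$ at the integers and is affine between consecutive integers. For $x\in\square$ and $F\in\re^V$, define
\[
\Phi(x,F):=\sum_eq\big(\partial_eF-X_e(x)\big)+\lambda(F)-\sum_{i=1}^dF(v_i(0)),
\qquad\theta(x):=\min_F\Phi(x,F).
\]
The function $\Phi$ is convex and is unchanged by adding a constant to $F$. We normalize $F$ by $F(v_\sigma)=0$. Then $\Phi$ tends to infinity with $F$, so the minimum exists and $\theta$ is convex.

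\begin{Lem}\label{theta}
The minimizer $F_x$ is unique and depends continuously on $x$. Put $y_e(x):=\partial_eF_x-X_e(x)$. The following properties hold.
\begin{itemize}
\item[(i)] For every proper subcurve $W$,
\begin{equation}\label{der}
b(W)-\#\{i:v_i(0)\in W\}+\sum_{e\in\delta W}\lfloor(\partial_e1_W)\,y_e(x)\rfloor>0 .
\end{equation}
\item[(ii)] The edges with $y_e(x)\in\ze$ form a connected spanning subgraph.
\item[(iii)] At a vertex $x$ of $\square$ we have $\theta(x)=h(v(x))+\frac12\sum_eX_e(x)^2$. On a basic cell, $\theta$ is the convex envelope of its values at the vertices.
\item[(iv)] Suppose that $\theta$ is affine on a polytope $Q$. Then on $Q$ the map $x\mapsto F_x$ is given by affine functions with integer coefficients, and each $y_e(Q)$ lies in an interval $[k,k+1]$ with $k\in\ze$.
\end{itemize}
\end{Lem}

\begin{proof}
At any minimizer, the left side of \eqref{der} is the derivative of $\Phi(x,\cdot)$ in the direction $1_W$. It is nonnegative and irrational, hence positive. Up to a constant, any nonconstant direction is a positive combination of indicator functions of nested sets. The derivative is additive on such a combination, since no two terms have opposite slopes on an edge. So all these derivatives are positive. This gives (i) and uniqueness, and continuity follows from uniqueness by compactness.

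If $y_e(x)\notin\ze$ for all $e\in\delta W$, then the left sides of \eqref{der} for $W$ and $W^c$ add up to zero. This proves (ii).

If $x$ is a vertex, then $F_x$ is integral by (ii), and expanding the squares gives the formula in (iii). Now let $x$ lie in a basic cell $Q$. For suitable integers $l_e$, the pair $(x,F_x)$ belongs to the polytope
\[
\{(x',F):x'\in Q,\ F(v_\sigma)=0,\ l_e\le\partial_eF-X_e(x')\le l_e+1\text{ for all }e\},
\]
on which $\Phi$ is affine. By (U1), we can write $(x,F_x)$ as a convex combination $\sum c_j(x^j,F^j)$ of integral points of this polytope. Then $\theta(x)\ge\sum c_j\theta(x^j)$, and equality holds by convexity.

If $\theta$ is affine on $Q$, then convex combinations of minimizers are minimizers, so $F_x$ is affine on $Q$. The convex functions $q(y_e)$ have an affine sum. Hence each is affine, which gives the statement about $y_e(Q)$. If $y_e$ is an integer at a relative interior point of $Q$, it is therefore constant on $Q$. By (ii), we can solve $\partial_eF_x=X_e(x)+y_e$ along a spanning tree of such edges, and we obtain integer coefficients.
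\end{proof}

The next result is a variant of \cite[Theorem A]{AAP1} in which the polytope need not be a unimodular simplex.

\begin{Prop}\label{ext}
Let $Q\subseteq\square$ be a rational polytope on which $\theta$ is affine, and let $s$ be a closed point of $U_Q$ over $P$. Then the Abel map $U_Q\dra\J$ is defined at $s$. Let $x$ be a relative interior point of the face of $Q$ whose toric stratum contains $s$. Then the image of $s$ fails to be invertible exactly at the nodes $e$ with $y_e(x)\notin\ze$.
\end{Prop}

\begin{proof}
Let $A$ be the henselization of the local ring at $s$. A monomial $\chi^\ell\in R_Q$ is a unit in $A$ if and only if $\ell(x)=0$. By Lemma \ref{theta}(iv), we may regard each coordinate $F(v)$ of the minimizer as an integral affine function. Put $m_v:=\chi^{F(v)}$.

On the normal scheme $\C_A:=\C\times_B\Spec A$, the nodes of the fibers form a closed subset of codimension 2. On its complement, the $d$ tautological sections are Cartier divisors. Let $\mathcal M$ be the product of their ideals. Consider the invertible sheaf on this complement that equals $\mathcal M$ where $t\neq0$ and equals $m_v\mathcal M$ along the component $v$. Let $\I$ be its pushforward to $\C_A$.

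Fix a node $e$ and an integer $k$ with $y_e(Q)\subseteq[k,k+1]$. The elements $c:=\chi^{y_e-k}$ and $c':=\chi^{k+1-y_e}$ lie in $A$, and $cc'=t=zz'$. We claim that, \'etale locally at this node,
\begin{equation}\label{ideal}
\I=m_{e^-}\,z^k\prod_{e_i=e}(z-a_i)\cdot(z,c).
\end{equation}
Where $z$ is invertible, $z-a_i$ defines the $i$-th section, so the right side is $m_{e^-}\mathcal M$. Where $z'$ is invertible, we have $z-a_i=a_i(a_i'-z')/z'$ and $(z,c)=(c)$. There the right side is
\[
m_{e^-}t^kc\prod_{e_i=e}a_i\cdot\mathcal M=m_{e^+}\mathcal M .
\]
The ideal $(z,c)$ is the cokernel of the standard $2\times2$ matrix factorization of $zz'-cc'$. It is therefore reflexive, which proves the claim. It is also flat over $A$, with torsion-free rank-1 fibers. Its closed fiber is invertible exactly when $c$ or $c'$ is a unit, that is, when $y_e(x)\in\ze$.

Let $I$ be the closed fiber of $\I$, trivialized by $m_v$ at the generic point of each component $v$. By \eqref{ideal}, its restrictions modulo torsion to the branches $e^-$ and $e^+$ are generated by $z^{n_e+\lceil y_e(x)\rceil}$ and $(z')^{-\lfloor y_e(x)\rfloor}$, respectively. To compute $\deg I_W$, add the degrees on the normalized components of $W$ and the number of internal nodes of $W$ at which $I$ is not invertible. The result is
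\[
\deg I_W=-\#\{i:v_i(0)\in W\}+\sum_{e\in\delta W}\lfloor(\partial_e1_W)\,y_e(x)\rfloor .
\]
By \eqref{qs} and \eqref{der}, the sheaf $I\otimes\L$ is quasistable. Hence $\I\otimes\L$ defines a morphism $\Spec A\to\J$, which agrees with the Abel map where $t\ne0$.
\end{proof}

We also need a converse. A \emph{central subcube} of $\square$ is a subset $Q$ that contains a vertex of $\square$ and is defined by equations of the form $x_i=x_j$ or $x_i=1-x_j$. It is a cube in a subset of the coordinates, and $R_Q$ is a Laurent polynomial ring over the algebra of that cube.

\begin{Lem}\label{conv}
Let $Q$ be a central subcube. If the Abel map is a morphism on $U_Q$, then $\theta$ is affine on every segment joining two opposite vertices of $Q$.
\end{Lem}

\begin{proof}
Choose a closed point $s$ over $P$ in the closed stratum of $U_Q$. Let $x$ be a rational interior point of the segment. Then $x$ lies in the relative interior of $Q$. Set $a_i=t^{x_i}$ for the free coordinates of $Q$, and lift using smoothness. This gives an arc $\Spec K[[t^{1/n}]]\to U_Q$ through $s$ along which $\chi^\ell$ has valuation $\ell(x)$. The arc lifts to $U_{\{x\}}$. By Proposition \ref{ext} for the polytope $\{x\}$ and the separatedness of $\J$, the image of $s$ is invertible at $e$ if and only if $y_e(x)\in\ze$.

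So the set of edges with $y_e(x)\in\ze$ does not depend on $x$. By continuity, $y_e$ is constant on the segment for these edges. By Lemma \ref{theta}(ii), $F_x$ is then affine on the segment. The remaining $y_e$ are affine, integral at the endpoints, and nonintegral at the rational interior points. Hence each $q(y_e)$ is affine, and so is $\theta$.
\end{proof}

\section{Saturated subcurves}\label{sec:sat}

In this section we assume \eqref{hyp}. Let $\Lambda\subseteq\ze^V$ be the group of functions $F$ with $\partial_eF=0$ for every separating node $e$.

Suppose that $F\in\Lambda$ is nonzero and has maximum $0$. Let $Z$ be its zero set, and put $F^\uparrow:=F+1_{Z^c}\in\Lambda$. Since $\delta Z$ contains no separating node,
\begin{equation}\label{up}
E(F)-E(F^\uparrow)=\sum_{e\in\delta Z}\Big(|\partial_eF|-\frac12\Big)-\lambda(Z^c)\ \ge\ b(Z)-d\ >\ -1 .
\end{equation}

For a nonempty set $A\subseteq V$, let $F_A$ minimize $E$ among the $F\in\Lambda$ with $F\le0$ and $F|_A=0$. It is unique, because $\lambda$ is irrational on nonconstant integral functions. Let $\overline A$ be its zero set. Then $F_{\overline A}=F_A$. We call a proper subcurve $W$ \emph{saturated} if $\overline W=W$, and we denote by $\T$ the set of saturated subcurves. Thus $\overline A\in\T\cup\{V\}$ for every $A$.

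Comparing edge by edge, we have
\begin{equation}\label{sub}
E(F\wedge F')+E(F\vee F')\le E(F)+E(F').
\end{equation}
If $A\subseteq A'$, then $F_A\wedge F_{A'}$ vanishes on $A$ and $F_A\vee F_{A'}$ vanishes on $A'$. So \eqref{sub} and uniqueness give $F_A\le F_{A'}$. In particular, a saturated subcurve contains $A$ if and only if it contains $\overline A$.

\begin{Lem}\label{mob}
Define $h'$ in the same way as $h$, with the minimum taken over $\Lambda$. Then $h'(v_1,\dots,v_d)=E(F_A)$, where $A=\{v_1,\dots,v_d\}$. Moreover, there are real numbers $c_W$ such that $h'=\sum_{W\in\T}c_W1_{W^d}$.
\end{Lem}

\begin{proof}
Let $F$ be a minimizer, normalized to have maximum $0$. If $F(v_i)<0$ for some $i$, then \eqref{up} shows that $F^\uparrow$ gives a smaller value. Hence $F|_A=0$, and the first assertion follows. For the second, define the $c_W$ by descending induction so that $E(F_W)=\sum_{W'\in\T,\,W'\supseteq W}c_{W'}$, and use $F_A=F_{\overline A}$ and $F_V=0$.
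\end{proof}

\begin{Lem}\label{cross}
Let $W$ and $W'$ be saturated. If an edge joins $W\setminus W'$ to $W'\setminus W$, then $W$ and $W'$ have no common component.
\end{Lem}

\begin{proof}
Put $F:=F_W$, $F':=F_{W'}$ and $Y:=\{v:F(v)<F'(v)\}$. Then $1_Y\in\Lambda$, and
\[
E(F+1_Y)+E(F'-1_Y)=E(F)+E(F')-\sum_{e\in\delta Y}\big(|\partial_e(F'-F)|-1\big).
\]
Every term of the sum is nonnegative. The given edge lies in $\delta Y$ and contributes at least $1$. The function $F+1_Y$ is nonpositive and vanishes on $W$, so $E(F+1_Y)\ge E(F)$. Therefore $G:=F'-1_Y$ satisfies $E(G)\le E(F')-1$.

The zero set of $G$ is the subset $W\cap W'$ of $V$. Suppose it is nonempty. Since $G\ge-1$ on $W'$, the function $G^\uparrow$ vanishes on $W'$. By \eqref{up} we get $E(F')\le E(G^\uparrow)<E(G)+1$, a contradiction.
\end{proof}

\section{The analysis along the diagonal}

Ran \cite{R} identifies the relative Hilbert scheme of points with the blowup of the discriminant in the symmetric product. We need the following toric description of the ordered analogue.

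\begin{Lem}\label{diag}
Over a small \'etale neighborhood $U$ of $P$, the blowup of $\Delta$ is covered by the schemes $U_Q$, where $Q$ runs over the basic cells.
\end{Lem}

\begin{proof}
The components of $\Delta$ along which two equal smooth coordinates of $P$ agree are Cartier, so we may ignore them. If $e_i=e_j$, then $a_i-a_j$ vanishes simply on the corresponding component of $\Delta$. Along the divisor indexed by a vertex $x$ it has order $x_ix_j$. Dividing by the product of the $a_i-a_j$, we identify the ideal of $\Delta$ with the fractional ideal generated by the $\chi^\ell$ such that
\begin{equation}\label{vdm}
\ell+\sum_e\binom{X_e}2\ge0\quad\text{at all vertices of }\square .
\end{equation}
For $0\le r<n_e$, put $\ell_{e,r}:=\binom{r+1}2-rX_e$. At the vertices we have $\ell_{e,r}\ge-\binom{X_e}2$, with equality when $X_e\in\{r,r+1\}$. We claim that every $\ell$ satisfying \eqref{vdm} is at least $\sum_e\ell_{e,r_e}$ on $\square$, for some choice of the $r_e$.

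Let $\gamma_1\le\dots\le\gamma_{n_e}$ be the coefficients in $\ell$ of the variables belonging to $e$. Let $r_e$ be the largest $r\in\{1,\dots,n_e-1\}$ with $\gamma_r+r\le0$, or $0$ if there is none. Then $\gamma_j+r_e\le0$ for $j\le r_e$ and $\gamma_j+r_e\ge0$ for $j\ge r_e+2$. So $\ell-\sum_e\ell_{e,r_e}$ attains its minimum at a vertex where $X_e\in\{r_e,r_e+1\}$ for all $e$. By \eqref{vdm} this minimum is nonnegative, which proves the claim.

The fractional ideal is thus generated by the monomials with exponents $\sum_e\ell_{e,r_e}$. Since $\ell_{e,r+1}-\ell_{e,r}=r+1-X_e$, the charts of its blowup are the algebras of the basic cells.
\end{proof}

\section{The resolution of the Abel map}\label{sec:res}

We use a theorem of Lov\'asz \cite{L}. Call $f\colon\{0,1\}^n\to\re$ \emph{submodular} if $f(\xi\wedge\xi')+f(\xi\vee\xi')\le f(\xi)+f(\xi')$ for all $\xi,\xi'$. Then the convex envelope of $f$ is affine on each of the $n!$ simplices of $[0,1]^n$ obtained by ordering the coordinates.

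\begin{proof}[Proof of Theorem \ref{A}]
Fix $P$ and a basic cell $Q$. By Lemma \ref{diag}, it is enough to study the remaining blowups over $U_Q$. Call $W\in\T$ \emph{relevant} if $v(x)\in W^d$ for some vertex $x$ of $Q$. For such a $W$, let $I_W$ be the set of $e\in\delta W$ with $n_e\ge1$. A vertex $x$ of $Q$ has $v(x)\in W^d$ exactly when, for each $e\in I_W$, the function $X_e$ takes a prescribed one of its two values.

\smallskip\noindent\textbf{Step 1.}
We claim that we can choose $\xi_e\in\{X_e-r_e,\ r_e+1-X_e\}$, for the nodes with $n_e\ge1$, so that for each relevant $W$ the condition $v(x)\in W^d$ has one of the forms
\[
\text{(a)}\ \ \xi_e=1\text{ for all }e\in I_W;\qquad\qquad\text{(b)}\ \ \xi_e=0\text{ for all }e .
\]
This is clear if no two relevant subcurves prescribe different values at the same node. Suppose that $W$ and $W'$ do. By Lemma \ref{cross} they have no common component. Since both are relevant, every $P_i$ is a node joining $W$ to $W'$. Choose $\xi$ so that $W$ corresponds to $\xi=1$ and $W'$ to $\xi=0$. A relevant $W''$ with $I_{W''}\ne\emptyset$ disagrees at some node with $W$ or with $W'$. By Lemma \ref{cross}, it has no component in common with that subcurve. So it corresponds to $\xi=0$ or to $\xi=1$, and the claim is proved.

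Put $\psi_W:=\min_{e\in I_W}\xi_e$ in case (a), with $\psi_W:=1$ if $I_W$ is empty. Put $\psi_W:=\min_e(1-\xi_e)$ in case (b).

\smallskip\noindent\textbf{Step 2.}
We show that on $Q$
\begin{equation}\label{formula}
\theta=(\text{an affine function})+\sum_{W\text{ relevant}}c_W\psi_W .
\end{equation}
For a separating node $e$, let $Y_e$ be the 1-tail with $\delta Y_e=\{e\}$ that contains $e^+$. Every $F\in\ze^V$ is uniquely the sum of an element of $\Lambda$ and of multiples of the $1_{Y_e}$. The minimization defining $h$ splits accordingly. So $h(v(x))$ is the sum of $h'(v(x))$ and of one term for each separating node $e$, depending only on $X_e(x)$. Each $X_e$ takes at most two values on the vertices of $Q$. By Lemma \ref{theta}(iii), $\theta$ therefore differs by an affine function from the convex envelope of $h'(v(x))$.

The set $A=\{v_1(x),\dots,v_d(x)\}$ depends only on $\xi=\xi(x)$. We denote it by $A(\xi)$, and we check that $\xi\mapsto h'=E(F_{A(\xi)})$ is submodular. We may assume that $\xi$ and $\xi'$ are nonzero. Then $W:=\overline{A(\xi)}$ and $W':=\overline{A(\xi')}$ are each equal to $V$ or of type (a). Hence
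\[
A(\xi\vee\xi')\subseteq W\cap W',\qquad A(\xi\wedge\xi')\subseteq A(\xi)\cup A(\xi')\subseteq W\cup W' .
\]
So $F_W\wedge F_{W'}$ vanishes on $A(\xi\vee\xi')$, and $F_W\vee F_{W'}$ vanishes on $A(\xi\wedge\xi')$. Submodularity now follows from \eqref{sub}.

Thus the convex envelope of $h'$ is affine wherever the $\xi_e$ have a fixed order. So is $\sum c_W\psi_W$, and the two functions agree at the vertices by Lemma \ref{mob}. This proves \eqref{formula}.

\smallskip\noindent\textbf{Step 3.}
We show by induction that, after blowing up the strict transforms of $W_1^d,\dots,W_j^d$, the preimage of $U_Q$ is covered by the $U_{Q'}$, where $Q'$ runs over the maximal common domains of linearity of the $\psi_{W_i}$ with $W_i$ relevant.

Such a $Q'$ is defined in $Q$ by inequalities $\xi_e\le\xi_f$. This is a totally unimodular system, so the vertices of $Q'$ are vertices of $\square$. Let $W$ be the next subcurve. If $W$ is not relevant, or if $I_W$ is empty, the center is empty or Cartier on $U_{Q'}$. Otherwise its ideal is generated by the $\chi^\ell$ with $\ell\ge\psi_W$ at the vertices of $Q'$.

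Suppose that $W$ is of type (a). The polyhedron
\[
\{(x,\tau):x\in Q',\ \tau\le\xi_e\text{ for all }e\in I_W\}
\]
is again defined by a totally unimodular system. For $\ell$ as above, $\ell-\tau$ is nonnegative on it, by (U1). In the expression for $\ell-\tau$ given by (U2), the coefficients of the functions $\xi_e-\tau$ add up to $1$. Hence $\ell\ge\xi_e$ on $Q'$ for some $e\in I_W$. So the ideal of the center is $(\chi^{\xi_e}:e\in I_W)$, and the charts of its blowup correspond to the domains of linearity of $\psi_W$ on $Q'$. Type (b) is the same, with $1-\xi_e$ in place of $\xi_e$.

\smallskip
By \eqref{formula}, $\theta$ is affine on each polytope of the final subdivision. By Proposition \ref{ext}, $\alpha^d\circ\phi$ is defined at every closed point over $P$. As $P$ is arbitrary, it is a morphism.

The charts are normal. The subdivision has no new vertices, so $\phi$ contracts no divisor. The subdivision does not depend on the order of the subcurves, so neither does $\widehat\C^d$. Finally, all the centers are invariant under the symmetric group.
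\end{proof}

\begin{proof}[Proof of Corollary \ref{AJ}]
Suppose that $W$ is proper and that $\delta W$ contains no separating node. The set $\delta W$ is a disjoint union of minimal cuts. Each of them is the boundary of a tail, so it has at least $2d-2$ elements. We have $\beta(W)=k_W/2$ if $\sigma(0)\notin W$, and $\beta(W)=d+k_W/2$ otherwise. So \eqref{hyp} holds.

If $W$ is saturated, then $E(F_W)<E(F_W^\uparrow)$, and \eqref{up} gives $b(W)<d$. Hence $\sigma(0)\notin W$ and $k_W<2d$. Since $2(2d-2)\ge2d$, the cut $\delta W$ is minimal, and $W$ is a tail.
\end{proof}

\section{Abel maps that no product chain resolves}\label{sec:ex}

Throughout this section, $N\ge10$ is even and $H:=N-4$.

\subsection{A lemma on intervals}
An \emph{even} (respectively \emph{odd}) \emph{interval} is a real interval whose endpoints are distinct even (respectively odd) elements of $\{0,\dots,N\}$. Write $|I|$ for the length of $I$, and set
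\begin{gather*}
\omega(I,J):=|I\cap J|-|I\cap(J+H)|-|I\cap(J-H)|,\\
g(u,w):=\min\{\max(u,w),\ \min(u,w)+H\}.
\end{gather*}
The function $\omega$ is symmetric. We have $g=w+(u-w)^+-(u-w-H)^+-(w-u-H)^+$. Therefore, for $I=[u,u']$ and $J=[w,w']$,
\begin{equation}\label{mixed}
g(u,w')+g(u',w)-g(u,w)-g(u',w')=\omega(I,J).
\end{equation}

\begin{Lem}\label{int}
Let $a\colon\{0,\dots,N\}\to\{0,1\}$ be nonconstant on the even numbers and nonconstant on the odd numbers. Put $s([r,r']):=a(r')-a(r)$. Then there are intervals $I$ and $J$, one even and one odd, with $s(I)s(J)\,\omega(I,J)<0$.
\end{Lem}

\begin{proof}
Suppose not. Call $x\in\{1,\dots,N-1\}$ a \emph{jump} if its sign $s(x):=a(x+1)-a(x-1)$ is nonzero. There are jumps of both parities. Two jumps of different parity are at distance at most $N-3=H+1$. We are free to reflect $[0,N]$ and to replace $a$ by $1-a$.

\smallskip\noindent\textbf{Step 1.}
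\emph{Consecutive jumps $x<y$ of different parity have the same sign.}
The intervals $I=[x-1,y]$ and $J=[x,y+1]$ have signs $s(x)$ and $s(y)$. With $n:=y-x\le H+1$, we have
\[
\omega(I,J)=n-(n+2-H)^+-(n-H)^+>0 .
\]

\smallskip\noindent\textbf{Step 2.}
\emph{Consecutive jumps have different parity.}
Otherwise we may assume that there are consecutive jumps $z<x<y$ with $z\equiv x\not\equiv y\pmod2$. By Step 1 we may also assume that $s(x)=s(y)=1$. Then $s(z)=-1$. Put $n:=y-z$.

The intervals $I=[z-1,x-1]$ and $J=[z,y+1]$ have opposite signs, and $I$ does not meet $J+H$. Therefore
\[
0\ge\omega(I,J)\ge(x-z-1)-(n+2-H)^+ .
\]
Since $x-z\ge2$, we get $n\in\{H-1,H+1\}$ and $x\le y-H+3\le y-3$.

If $n=H+1$, then $[z+1,x+1]$ and $[y-1,y+1]$ both have sign $1$, and $\omega=-1$. This is a contradiction.

If $n=H-1$, then $x=z+2$. In this case $y+3>N$ implies $z\ge3$. The rows of the following table cover all possibilities, and each gives a contradiction.
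\[
\begin{array}{l|c|c|c|c}
\text{case}&I&J&s(I)s(J)&\omega(I,J)\\ \hline
y+3\le N,\ a(y+3)=1&[z+1,z+3]&[y-1,y+3]&1&-1\\
y+3\le N,\ a(y+3)=0&[z-1,z+1]&[y+1,y+3]&1&-1\\
y+3>N,\ a(z-2)=0&[z-1,z+1]&[z-2,y+1]&-1&1\\
y+3>N,\ a(z-2)=1&[z+1,z+3]&[z-2,z+2]&-1&1
\end{array}
\]

\smallskip\noindent\textbf{Step 3.}
By Steps 1 and 2, all jumps have the same sign. The jumps of a given parity alternate in sign, so there are exactly two jumps $x<y$. After a reflection, $x$ is odd. The intervals $I=[0,x+1]$ and $J=[y-1,N-1]$ have the same sign, and $J-H=[y-1-H,3]$ contains $[1,3]$.

If $y>x+1$, then $I\cap J$ is empty and $|I\cap(J-H)|\ge1$. If $y=x+1$, then $|I\cap J|=1$, while $I\cap(J-H)$ contains $[1,3]$ for $x\ge3$ and $[0,2]$ for $x=1$. In all cases $\omega(I,J)<0$, a contradiction.
\end{proof}

\subsection{From local conditions to a global obstruction}
Let $M\ge1$. A graph has \emph{type $(N,M)$} if its vertices are $0,1,\dots,N+1$ and its edges are as follows:
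\begin{itemize}
\item $p_k\ge2M$ edges join $k$ to $k+1$, for $0\le k\le N$;
\item $p_{N+1}\ge2M$ edges join $0$ to $N+1$;
\item $M$ edges join any two distinct elements of $\{0,\dots,N\}$ of the same parity.
\end{itemize}
Such a graph is the dual graph of a stable curve with smooth rational components. We orient each edge towards its larger end, and we put $W_k:=\{0,\dots,k\}$ for $0\le k\le N$.

\begin{Prop}\label{obs}
Suppose that the dual graph of $C$ has type $(N,M)$. Suppose also that there is an effective $D\in\ze^V$ of degree $d-2M$ such that $b':=b-D$ satisfies
\begin{equation}\label{target}
\Big|\,b'(W_k)-\frac{(k+N-9)M}{H}\Big|<\frac M{4H}\qquad\text{for }0\le k\le N .
\end{equation}
Then no product chain resolves $\alpha^d$. Moreover, $b'(W)>\min_kp_k$ for every proper subcurve $W$ other than the $W_k$.
\end{Prop}

\begin{proof}
\textbf{Step 1.} We compute $h$. Let $\iota(W)$ be the number of edges entering $W$. The function $\nu:=b'-\iota$ is additive, with $\nu(W_k)=b'(W_k)$ and $\nu(V)=2M$. The numbers $(k+N-9)M/H$ increase in steps of $M/H$, from at least $M/H$ up to $2M-M/H$. By \eqref{target}, $\nu$ is positive at every vertex. A proper subcurve $W$ other than the $W_k$ contains $k+1$ but not $k$, for some $k$. So $b'(W)>\iota(W)\ge p_k$, which is the last assertion.

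Let $u,w\le N$. Write $h(u,w)$ for the value of $h$ at a tuple consisting of $M$ copies of $u$, $M$ copies of $w$, and the vertices of $D$. Up to a constant, any $F\in\ze^V$ is a sum $\sum1_{Y_j}$ over a chain of proper subcurves, possibly with repetitions. The quantity to be minimized is then
\[
\sum_j\big(b'(Y_j)-M1_{Y_j}(u)-M1_{Y_j}(w)\big)+\sum_{j<l}\#(\delta Y_j\cap\delta Y_l).
\]
If some $Y_j$ is not a $W_k$, its term is positive, and deleting $Y_j$ decreases the total. The term of a $W_k$ is greater than $-2M$, and any two of the sets $\delta W_k$ share at least $p_{N+1}\ge2M$ edges. So the minimizer is $0$ or some $1_{W_k}$.

If $b'(W_k)$ were exactly $(k+N-9)M/H$, the value at $1_{W_k}$ would be
\[
\frac MH\big(k-N-1+H\,1_{u>k}+H\,1_{w>k}\big).
\]
Since $N\le2H$, its minimum over $k$ is $\frac MH(g(u,w)-N-1)$, which is negative. Hence
\begin{equation}\label{approx}
\Big|\,h(u,w)-\frac MH\big(g(u,w)-N-1\big)\Big|<\frac M{4H}.
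\end{equation}

\smallskip\noindent\textbf{Step 2.}
We choose test points. Fix $d-2M$ distinct smooth points of $C$ with multidegree $D$. Let $I=[u,u']$ be even and $J=[w,w']$ be odd, with $\omega(I,J)\ne0$. Let $P_{I,J}\in\C^d\setminus\Delta$ be the point whose coordinates are the $M$ nodes joining $u$ to $u'$, then the $M$ nodes joining $w$ to $w'$, and then the fixed smooth points.

The cube of $P_{I,J}$ has two blocks of $M$ coordinates. Call a vertex a \emph{corner} if it is constant on each block. The four corners are labeled by $\{u,u'\}\times\{w,w'\}$ and form two opposite pairs. Since $\omega(I,J)$ is a nonzero integer, \eqref{mixed} and \eqref{approx} show that the sums of $h$ over the two pairs differ. Call the pair with the smaller sum the \emph{good pair}. It is $\{(u,w),(u',w')\}$ if and only if $\omega(I,J)>0$.

We claim that, among all pairs $\{x,1-x\}$ of opposite vertices, only the good pair minimizes $h(v(x))+h(v(1-x))$. Take a minimizing pair, and fix functions $F$ and $F'$ that attain $h$ at $x$ and at $1-x$. With $F$ and $F'$ fixed, the sum of the two quantities being minimized is an affine function of the two block sums of $x$, which range over $[0,M]^2$. This function is at least the minimal value at the four corners, and it equals the minimal value at $x$. If $x$ were not a corner, it would equal the minimal value at two adjacent corners. Then both pairs of corners would be minimizing, which is impossible. This proves the claim.

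The nodes in $P_{I,J}$ are distinct. So by Lemma \ref{theta}(iii), the claim also holds for $\theta(x)+\theta(1-x)$.

\smallskip\noindent\textbf{Step 3.}
Suppose that a product chain resolves $\alpha^d$. We follow it over a neighborhood $U$ of a test point, with $U$ disjoint from $\Delta$. We construct central subcubes $\square=Q_0\supseteq Q_1\supseteq\cdots$ such that $U_{Q_j}$ is open in the pullback to $U$ of the $j$-th blowup.

If the $j$-th center lies over $\Delta$, put $Q_j:=Q_{j-1}$. Otherwise it comes from a product $Z=Z_1\times\dots\times Z_d$. The vertices $x$ with $v(x)\in Z$ span a face $G$ of $\square$, possibly empty. If $G$ misses $Q_{j-1}$, or if $G=\square$, the center is empty or Cartier on $U_{Q_{j-1}}$, and we again put $Q_j:=Q_{j-1}$.

In the remaining case, let $T$ be the set of indices $i\le2M$ such that $Z_i$ contains exactly one end of $e_i$. Then $G$ is defined by equations $\xi_i=1$ for $i\in T$, where $\xi_i$ is $x_i$ or $1-x_i$. Since $G\cap Q_{j-1}$ is a face of the cube $Q_{j-1}$, the strict transform of $Z$ on $U_{Q_{j-1}}$ has ideal $(\chi^{\xi_i}:i\in T)$. The open subset of its blowup where all the ratios of these generators are units is $U_{Q_j}$, with
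\[
Q_j:=\{x\in Q_{j-1}:\xi_i=\xi_{i'}\text{ for all }i,i'\in T\}.
\]
If in this case $T$ meets both blocks, we say that the $j$-th blowup \emph{links the blocks}.

By Lemma \ref{conv}, $\theta$ is affine on every segment joining opposite vertices of the last $Q_j$. Such a segment passes through the center of $\square$. By convexity, its endpoints minimize $\theta(x)+\theta(1-x)$. By Step 2, the last $Q_j$ is the segment joining the good pair. In particular every $Q_j$ contains the good pair.

\smallskip\noindent\textbf{Step 4.}
As long as the blocks have not been linked, $Q_j$ contains all four corners. So some blowup links the blocks. Let $j$ be the first index for which this happens at any of the test points, and let $Z=Z_1\times\dots\times Z_d$ be the corresponding product. For $r\in\{0,\dots,N\}$, put $a(r):=1$ if
\[
r\text{ is even and }r\in Z_1\cap\dots\cap Z_M,\quad\text{or}\quad
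r\text{ is odd and }r\in Z_{M+1}\cap\dots\cap Z_{2M},
\]
and put $a(r):=0$ otherwise.

Consider a test point at which the $j$-th blowup links the blocks. The functions $\xi_i$, for $i\in T$, agree on the good pair. So they all equal $1$ at one of its two corners, and this corner lies in $G$. Since $T$ meets both blocks, $a$ is nonconstant on the even numbers and on the odd numbers. Moreover, for $i>2M$ the subcurve $Z_i$ contains the corresponding fixed smooth point.

Now let $P_{I,J}$ be any test point with $s(I)s(J)\ne0$. The corner both of whose labels have $a=1$ lies in $G$. It also lies in $Q_{j-1}$, by the choice of $j$. The set $T$ meets both blocks. So $Q_j$ contains this corner and the opposite one, but not the other two. Hence this corner belongs to the good pair, which means that $s(I)s(J)\,\omega(I,J)>0$. This contradicts Lemma \ref{int}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
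In each case we check \eqref{target}.

(i) Take $M=1$, all $p_k=d$, and $D=(d-2)1_{\{0\}}$. The numbers $\mu(W_k)$ can be prescribed freely. So there is a polarization of degree $0$ with
\[
\beta(W_k)=d-\frac{N+1-k}{H}\qquad\text{for }0\le k\le N.
\]
Then \eqref{target} holds. By Proposition \ref{obs}, every other proper subcurve has $b(W)>d$, and hence $\beta(W)\ge d$. It remains to choose $N$ with $(N+1)/(N-4)<1+\eta$.

(ii) Take $N=10$, so that $H=6$, and take $M=3$. Let $\sigma(0)$ lie on the component $11$. Let $c_k$ be the number of pairs in $\{0,\dots,10\}$ that have the same parity and are separated by $W_k$. We have
\[
(c_0,\dots,c_{10})=(5,9,12,14,15,15,14,12,9,5,0).
\]
Put $p_{11}:=6$ and $p_k:=2d-17+k-3c_k$ for $k\le10$. For $k\le10$ we then have $p_k\ge2d-58\ge6$ and
\[
k_{W_k}=p_k+6+3c_k=2d-11+k .
\]
With $D=(d-6)1_{\{0\}}$, we get $b'(W_k)=(k+1)/2+\varepsilon(W_k)$. So \eqref{target} holds.

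For the last assertion of (ii), let $W$ be a subcurve not containing the component $11$. If $0\in W$, then $b'(W)\ge b'(W_0)$, so $k_W\ge2d-11$. If $0\notin W$, then $k_W\ge2(2d-58)$, which is at least $2d-11$ for $d\ge53$.

(iii) Take $N=10$, $M=13$ and all $p_k=26$. The graph has $637$ edges and genus $626$. Here $M/(4H)>1/2$. So for any $\sigma$, $\L$ and $\mu$, rounding gives a $D_0\in\ze^V$ of degree $d-26$ such that $b-D_0$ satisfies \eqref{target}.

On a graph, every divisor of degree at least the genus is equivalent to an effective divisor \cite{BN}. So for $d\ge652$ there is an effective $D$ such that $D-D_0$ is the multidegree of a twister. Tensoring $\L$ with this twister does not change $\alpha^d$, and it replaces $b$ by $b+D-D_0$. Proposition \ref{obs} now applies.
\end{proof}

\end{document}
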